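\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\tQ}{\widetilde{\mathcal Q}}
\newcommand{\M}{\mathcal M}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\bb}{\mathbf b}
\newcommand{\tp}{\widetilde\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\re}{Re}

\title[Particle bath and arbitrary inelasticity]{Exponential trend to
equilibrium for hard spheres in a particle bath, for every restitution
coefficient}
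\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially homogeneous Boltzmann equation for inelastic hard
spheres of unit total mass, heated by elastic collisions with a Maxwellian
host medium. For every restitution coefficient $\alpha\in(0,1]$, we prove
that the steady state is unique and that it attracts every solution with
finite third moment, at an exponential rate independent of $\alpha$. Both
facts were known only for $\alpha$ close to $1$. The proof uses neither
entropy nor perturbation of the elastic case. It rests on a dissipation
inequality for the hard-sphere operators in $\dot H^{-3}(\R^3)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the long time behaviour of the solutions $f(t,v)$,
$v\in\R^3$, of
\begin{equation}\label{BE}
\partial_tf=\Q_\alpha(f,f)+\mathbf L(f),\qquad f(0)=f_0 .
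\end{equation}
Here $\Q_\alpha$ is the Boltzmann operator for hard spheres with restitution
coefficient $\alpha\in(0,1]$, $\mathbf L$ is a forcing term, and $f_0$ is a
probability density.

\subsection{Setting of the problem}

Inelastic collisions remove kinetic energy, so a granular gas can only reach
a nontrivial steady state if it is heated. In the particle bath model the heat
comes from elastic collisions with a medium at equilibrium:
\[
\mathbf L(f)=\Q_1(f,\M),\qquad
\M(v)=(2\pi\Theta_0)^{-3/2}\exp\big(-|v-u_0|^2/2\Theta_0\big).
\]
Bisi, Carrillo and Lods \cite{BiCaLo} solved the Cauchy problem and
constructed steady states. Uniqueness was addressed by Bisi, Ca\~nizo and Lods
\cite{BCL}, and stability by Ca\~nizo and Lods \cite{CL}. To state their
results, fix $a>0$, let $\X=L^1(e^{a|v|}\dd v)$, and let $\nu>0$ be the
spectral gap in $\X$ of the elastic linearised operator.

\begin{theo}[\cite{BiCaLo,BCL,CL}]\label{known}
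For each $\alpha\in(0,1]$, \eqref{BE} has a steady state $F_\alpha$ of unit
mass. Given $\nu_*\in(0,\nu)$, there is $\alpha^\dagger<1$ such that for
$\alpha\in(\alpha^\dagger,1]$ this steady state is unique, and
$\|f(t)-F_\alpha\|_\X\le Ce^{-\nu_*t}$ whenever $f_0\in\X$ has finite entropy
relative to $\M$.
\end{theo}

The restriction to weak inelasticity also appears in the work of Mischler and
Mouhot on free cooling and diffusive heating \cite{MM1,MM2}, and in the
spatially inhomogeneous results of Tristani \cite{Tr} and Sanabria \cite{Sa}.
All these papers compare the equation with its elastic limit. Strong
inelasticity has been treated for Maxwell molecules, by contractive metrics
\cite{BCT}, and for one-dimensional kernels close to the Maxwellian one
\cite{ABCLT}. We know of no earlier uniqueness or stability result for driven
hard spheres away from the elastic limit.

\subsection{Main result and strategy of proof}

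We remove both the restriction on $\alpha$ and the entropy assumption. Write
$\mathscr L_\alpha h=\Q_\alpha(h,F_\alpha)+\Q_\alpha(F_\alpha,h)+\mathbf Lh$,
with domain $L^1((1+|v|)e^{a|v|}\dd v)$.

\begin{theo}\label{main}
There is $\lambda>0$, depending only on $\Theta_0$, such that the following
holds for every $\alpha\in(0,1]$.
\begin{enumerate}
\item[(i)] Exactly one probability density $F_\alpha$ with finite third moment
is a steady state of \eqref{BE}. For every probability density $f_0$ with
finite third moment,
\[
\|f(t)-F_\alpha\|_{L^1}\le Ce^{-\lambda t}\qquad\forall t\ge0,
\]
where $C$ depends only on $\M$ and on the energy of $f_0$.
\item[(ii)] If $f_0\in\X$, then
$\|f(t)-F_\alpha\|_\X=O(e^{-\lambda t})$.
\item[(iii)] In \emph{(ii)}, $\lambda$ can be replaced by any $\nu_*$ such
that $\mathscr L_\alpha$ generates a semigroup of norm $O(e^{-\nu_*t})$ on the
functions of $\X$ with zero mass.
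\end{enumerate}
\end{theo}

Steady states of finite energy have Gaussian tails \cite[Theorem 3.3]{BCL}, so
the uniqueness in (i) covers all of them. By \cite[Theorem 3.9]{CL}, the
condition in (iii) holds for any $\nu_*<\nu$ when $\alpha$ is close to $1$.
Thus the rate of Theorem \ref{known} is retained in its range. The rate
$\lambda$ is constructive but not optimal. As in the main theorem of
\cite{CL}, the gas has unit mass and the bath is elastic; we do not treat
other masses or baths.

The proof has three ingredients.
\begin{enumerate}
\item \emph{A dissipation inequality.} We measure a difference $h$ of
distributions by $\iint|v-w|^3h(v)h(w)$, a multiple of
$\|h\|_{\dot H^{-3}}^2$. Once the velocity of the collision partner is frozen,
the derivative of this quantity is diagonalised by spherical harmonics and the
Mellin transform. The resulting symbols have a sign for all $\alpha$
(Proposition \ref{diss}). This gives contraction between any two even
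solutions.
\item \emph{Decay of the odd part.} The norm above requires zero momentum,
which the bath does not preserve. We work in the centre-of-mass frame of gas
and bath, and construct a Lyapunov functional for the odd part of $f$ and its
momentum (Proposition \ref{odd}).
\item \emph{From weak to strong convergence.} Here we use the smoothing of
one-dimensional marginals by the gain term.
\end{enumerate}

Proving contraction in a weak norm and then interpolating is the scheme used
for Maxwell molecules in \cite{BCT}. Our functional is a higher order version
of the energy distance \cite{SR}. Mellin diagonalisation is a classical route
to Hardy--Rellich inequalities \cite{Ya}, and the action of the frozen
collision operator on powers underlies \cite{BM}. The splitting of a solution
into a regular and a decaying part follows the idea of \cite{MV}.

\subsection{Plan of the paper}

Section 2 recalls the model and bounds the moments. Section 3 proves the
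dissipation inequality, Section 4 treats the odd part, and Section 5 proves
Theorem \ref{main}. Two explicit computations are left to the appendices.

\subsection{Notation}

We write $\langle v\rangle=(1+|v|^2)^{1/2}$,
$L^1_p=L^1(\langle v\rangle^p\dd v)$ and
$\langle h,\varphi\rangle=\int h\varphi$. Both $\mathrm d\sigma$ and
$\mathrm dn$ denote the uniform \emph{probability} measure on $\mathbb S^2$.
The marginal $h_n$ is the image of $h$ under $v\mapsto v\cdot n$. The standard
Gaussian density on $\R$ is $\gamma$, its distribution function is $\Phi$, and
\[
\omega(x)=\int_\R|x-y|\gamma(y)\dd y=2\gamma(x)+x(2\Phi(x)-1),
\qquad\omega_0=\omega(0)=\sqrt{2/\pi}.
\]
The function $\omega$ is even and convex, $\omega'=2\Phi-1$, and
\begin{equation}\label{om}
\omega\ge\max(\omega_0,2\gamma,|x|),\qquad
\omega\ge\gamma+0.924|x|,\qquad
\|\gamma'\|_{L^2}^2/\omega_0=1/(4\sqrt2).
\end{equation}
The second bound holds because $(\omega-\gamma)/x$ has derivative
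$\gamma(x)(1-x^{-2})$, and so is minimal on $(0,\infty)$ at $x=1$. Decimal
constants are always rounded in the safe direction.

\section{Preliminary results}

\subsection{The kinetic model}

After a translation and a rescaling of $v$ and $t$, we assume $u_0=0$ and
$\Theta_0=1$. Set $\beta=\frac{1+\alpha}2$, $\varepsilon=\frac{1-\alpha}2$,
$q=v-w$ and
\[
v'=v+\tfrac\beta2(|q|\sigma-q),\qquad w'=w-\tfrac\beta2(|q|\sigma-q).
\]
Thus $v'$ and $w'$ are uniformly distributed on the spheres with diameters
$[v-\beta q,v]$ and $[w,w+\beta q]$. Moreover $v'+w'=v+w$ and
$|v'|^2+|w'|^2\le|v|^2+|w|^2$. As in \cite{BCL},
\[
\langle\Q_\alpha(f,g),\varphi\rangle
=\iint f(v)g(w)|q|\int\big(\varphi(v')-\varphi(v)\big)\dd\sigma\dd v\dd w .
\]
We have $\Q_\alpha(f,g)=\Q^+_\alpha(f,g)-f\Sigma_g$ with $\Sigma_g=|\cdot|*g$.
The symmetrised operator $\tQ_\alpha(f,g)=\Q_\alpha(f,g)+\Q_\alpha(g,f)$
satisfies
\begin{gather*}
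\langle\tQ_\alpha(f,g),\varphi\rangle
=\iint f(v)g(w)|q|\,\mathcal A_\alpha[\varphi]\dd v\dd w,\\
\mathcal A_\alpha[\varphi]
=\int\big(\varphi(v')+\varphi(w')-\varphi(v)-\varphi(w)\big)\dd\sigma .
\end{gather*}
Since $\Q_1^+$ is symmetric,
\begin{equation}\label{sym}
\Q_1(f,g)=\tfrac12\tQ_1(f,g)+\tfrac12(g\Sigma_f-f\Sigma_g).
\end{equation}
We also use the Carleman representation (see \cite{AL,BiCaLo})
\begin{equation}\label{carl}
\Q_\alpha^+(f,g)(y)=\frac1{\pi\beta^2}\int\frac{f(v)}{|v-y|}\,
g_n\Big(v\cdot n-\frac{|v-y|}\beta\Big)\dd v,\qquad n=\frac{v-y}{|v-y|}.
\end{equation}

For each probability density $f_0\in L^1_3$, \eqref{BE} has a unique
nonnegative solution with unit mass and bounded third moment, and higher
moments propagate \cite[Proposition 4.2, Theorem 4.8]{BiCaLo}. From now on,
``solution'' has this meaning. By \cite[Theorem 3.2]{BCL}, for $p=1,2$, a bound
on $\int f_0e^{r_0|v|^p}$ yields $r>0$ and $C$ such that
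\begin{equation}\label{tails}
\sup_{t\ge0}\int f(t,v)e^{r|v|^p}\dd v\le C .
\end{equation}

\subsection{A priori estimates}

Let $r=|v|$, $\Sigma=\Sigma_\M$ and $W=\frac16|\cdot|^3*\M$. Since
$\Delta W=2\Sigma$, we have $\nabla W=k(r)v$, where
\[
\Sigma(r)=2\int_0^1\omega(rt)\dd t=(r+r^{-1})(2\Phi(r)-1)+2\gamma(r),\qquad
k(r)=2\int_0^1\Sigma(rt)t^2\dd t .
\]
As $\omega'(x)/x$ decreases on $(0,\infty)$, the functions $\omega$, $\Sigma$
and $k$ are increasing and concave in $r^2$. Also $r\le\Sigma\le r+1/r$ and
$\frac43\omega_0=k(0)\le k\le r/2+1/r$. The adjoint of $\mathbf L$ satisfies
\[
\mathbf L^*v=-k(r)v,\qquad
\mathbf L^*|v|^2=\psi(r):=\tfrac12\big[(3-r^2)\Sigma+\Delta\Sigma\big],
\]
and $\Delta\Sigma=2(2\Phi(r)-1)/r=\Sigma-r\Sigma'(r)$.

\begin{lemme}\label{apriori}
Let $f$ be a solution, $u(t)=\int fv$ and $E(t)=\int f|v|^2$. There are $C_p$
and $T\ge1$, depending only on an upper bound for $E(0)$, such that
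$\|f(t)\|_{L^1_p}\le C_p$ for all $p$ and $t\ge1$, and
\[
E(t)\le3.43,\qquad |u(t)|^2\le0.68\qquad\forall t\ge T .
\]
\end{lemme}

\begin{proof}
In the variable $y=r^2$, the identity for $\Delta\Sigma$ reads
$4y\Sigma_{yy}+6\Sigma_y=\Sigma-2y\Sigma_y$. Differentiating it gives
$2\psi_{yy}=5\Sigma_{yy}-\frac32\Sigma_y<0$. Hence $\psi$ lies below its
tangent at $y=3.43$:
\[
\psi\le-0.006+\eta(3.43-r^2),\qquad\text{where }1.28<\eta<1.29 .
\]
The bound on $E$ follows from $E'\le\int f\psi$.

Next we claim that $|k-\frac32|r+\psi/10\le0.815$. Where $k\le\frac32$, the
left side is at most $0.4362r+0.4425-0.128r^2\le0.815$. Where $k>\frac32$ we
have $r>2$ and $\psi\le\frac12r(3.5-r^2)$, so the left side is at most
$1-1.325r+0.5r^2-0.05r^3\le0.64$. For a unit vector $e$, the function
$Z=e\cdot u+E/10$ therefore satisfies $Z'\le-\frac32Z+0.815+0.15E$. After
increasing $T$ we get $|u|+|u|^2/10\le|u|+E/10\le0.89$, whence
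$|u|^2\le0.68$.

Finally let $p\ge3$. The energy inequality gives
$\mathcal A_\alpha[|\cdot|^p]\le C(|v|^{p-1}|w|+|v||w|^{p-1})$. Also
$r^{-p-1}\mathbf L^*|v|^p\to-p/(p+2)$ as $r\to\infty$. So $m_p=\int f|v|^p$
obeys $m_p'\le C(1+m_p)-cm_p^{1+1/p}$, which bounds $m_p$ on $[1,\infty)$
regardless of $m_p(0)$. This computation is valid for compactly supported
data. It extends to all data by the usual stability estimate
$\ddt\|f-g\|_{L^1_2}\le C\|f+g\|_{L^1_3}\|f-g\|_{L^1_2}$.
\end{proof}

\section{Spectral analysis of the collision operators}

Let $h\in L^1_4$ have zero mass and zero momentum. We associate with it
\[
\varphi=\tfrac1{48}|\cdot|^3*h,\qquad
\varphi^n=\tfrac1{12}|\cdot|^3*h_n,\qquad
H_n(x)=(\varphi^n)''(x)=\int(v\cdot n-x)_+h(v)\dd v .
\]
Then $\varphi(v)=\int\varphi^n(v\cdot n)\dd n$ and $-\Delta^3\varphi=2\pi h$.
For a weight $\varrho=\varrho(x,n)$, put
\[
\cS[\varrho]=\iint\varrho\,H_n(x)^2\dd x\dd n,\qquad
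\E(h)=\langle h,\varphi\rangle=\cS[1]=c\|h\|_{\dot H^{-3}}^2 .
\]
Directly from the definitions,
\begin{equation}\label{mom}
\langle\Q_1(h,\delta_w),v\rangle=-\tfrac12\int h(v)|v-w|(v-w)\dd v
=8\nabla\varphi(w).
\end{equation}

\subsection{The dissipation inequality}

\begin{propo}\label{diss}
Let $e_h=\int h|v|^2$. For all $\alpha\in(0,1]$ and $w\in\R^3$,
\begin{align}
\langle\tQ_\alpha(h,\delta_w),\varphi\rangle&\le\tfrac1{144}e_h^2,\label{d1}\\
\langle\Q_1(h,\delta_w),\varphi\rangle&\le-\tfrac89\cS[\,|x-w\cdot n|\,]
+4|\nabla\varphi(w)|^2-\tfrac1{144}e_h^2.\label{d2}
\end{align}
\end{propo}

\begin{proof}
By translation we take $w=0$. All terms are rotation invariant quadratic
forms, continuous on $L^1_4$. We may therefore assume $h=h_*(r)Y(v/r)$, where
$h_*\in C_c^\infty(0,\infty)$ and $Y$ is a real spherical harmonic of degree
$l$, normalised for the surface measure. Put
$\mathfrak h(z)=\int_0^\infty h_*(r)r^{z+2}\dd r$.

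By the Funk--Hecke formula, averaging over $w'$ and over $v'$ multiplies
$r^zY$ by $\beta^za_l(z)$ and by $b_l(z)$ respectively, where
\[
a_l(z)=2\int_0^1\rho^{z+1}P_l(\rho)\dd\rho,\qquad
b_l(z)=\frac2{1-\varepsilon^2}\int_\varepsilon^1\rho^{z+1}
P_l\Big(\frac{\rho^2+\varepsilon}{(1+\varepsilon)\rho}\Big)\dd\rho
\]
and $P_l$ is the Legendre polynomial. The gain term in \eqref{d1} thus has
multiplier $t_l=\beta^za_l+b_l$, and that in \eqref{d2} has multiplier $a_l$.
Furthermore $-\Delta^3(r^zY)=\Pi_l(z)r^{z-6}Y$ with
\[
\Pi_l(z)=-\prod_{j=0}^2(z-2j-l)(z-2j+l+1).
\]

The function $\chi=\varphi-\varphi(0)-v\cdot\nabla\varphi(0)$ is $O(r^2)$ at
the origin and $O(r)$ at infinity. Mellin inversion in the strip $1<\re z<2$
gives
\[
\chi=\frac1i\int_{\re z=3/2}\frac{\mathfrak h(3-z)}{\Pi_l(z)}\,r^zY\dd z .
\]
Denote by $I[\mathfrak m]$, for $\mathfrak m=t_l$ or $a_l$, the left side of
\eqref{d1} or \eqref{d2} with $\chi$ in place of $\varphi$. Then
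\[
I[\mathfrak m]=\frac1i\int_{\re z=3/2}\frac{\mathfrak m(z)-1}{\Pi_l(z)}\,
\mathfrak h(z+1)\mathfrak h(3-z)\dd z .
\]
We move the contour to $z=1+i\tau$. The only zero of $\Pi_l$ that we meet is
$z=1$, for $l=0,1,2$, with $\Pi_l'(1)=12,24,120$. It contributes half a
residue, so
\begin{equation}\label{mellin}
I[\mathfrak m]=-\int_\R\re\big[\overline{\Pi_l}(1-\mathfrak m)\big]
\frac{|\mathfrak h(2+i\tau)|^2}{|\Pi_l|^2}\dd\tau
+\mathbf 1_{l\le2}\,\pi\,\frac{\mathfrak m(1)-1}{\Pi_l'(1)}\,\mathfrak h(2)^2 .
\end{equation}
In the same way,
\[
\int_0^\infty H_n(x)x^{i\tau}\dd x
=\frac{\pi a_l(1+i\tau)\,\mathfrak h(2+i\tau)}{(1+i\tau)(2+i\tau)}\,Y(n).
\]
Since $H_{-n}(-x)=H_n(x)$, Plancherel's formula yields
\[
\cS[\,|x|\,]=\int_\R s_l\,\frac{|\mathfrak h(2+i\tau)|^2}{|\Pi_l|^2}\dd\tau,
\qquad s_l:=\frac{|\Pi_la_l|^2}{4(\tau^2+1)(\tau^2+4)} .
\]
Lemma \ref{symbols} shows that
$\re[\overline{\Pi_l}(1-t_l)]\ge0$ and
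$\re[\overline{\Pi_l}(1-a_l)]\ge\frac89s_l$. It remains to examine the last
term of \eqref{mellin}.

For $l=0$ it equals $(\mathfrak m(1)-1)e_h^2/48$, with $a_0(1)=\frac23$ and
$t_0(1)=\frac{2(2+\varepsilon)}{3(1+\varepsilon)}\le\frac43$. For $l=2$ it is
nonpositive, because $a_2(1)=\frac4{15}$ and
$t_2(1)\le\frac4{15}\beta+b_0(1)<1$; here
$b_0(1)=\frac23(1+\frac{\varepsilon^2}{1+\varepsilon})
\le\frac23+\frac29\varepsilon$. For $l=1$ we have $t_1(1)=1$,
$a_1(1)=\frac12$ and, by \eqref{mom},
$\mathfrak h(2)^2=\frac{192}\pi|\nabla\varphi(0)|^2$. The term is then $0$ for
$t_1$ and $-4|\nabla\varphi(0)|^2$ for $a_1$.

Replacing $\chi$ by $\varphi$ does not change \eqref{d1}. By \eqref{mom} it
adds $8|\nabla\varphi(0)|^2$ in \eqref{d2}.
\end{proof}

\subsection{Gaussian averages}

For $s\in\R^3$, let $\M_s=\M(\cdot+s)$ and $s_n=s\cdot n$. With
$\mathrm{He}_j$ the Hermite polynomials, set
$\kappa_j(n)=\int(\gamma\,\mathrm{He}_j)(x+s_n)H_n(x)\dd x$, so that
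$\sum_j\int\kappa_j^2\dd n/j!=\cS[\gamma(x+s_n)]$.

\begin{lemme}\label{herm}
Let $c_j=1/(j+3)$ for even $j$ and $c_j=1/(j+4)$ for odd $j$. Then
$|\int\M_sD^{j+2}\varphi|^2\le c_j\int\kappa_j^2\dd n$, and
\[
4\Var_{\M_s}(\nabla\varphi)\le\tfrac25\cS[\gamma(x+s_n)]
+\tfrac{14}{15}\int\kappa_0^2\dd n\le\tfrac43\cS[\gamma(x+s_n)].
\]
\end{lemme}

\begin{proof}
We have $\int\M_sD^{j+2}\varphi=\int n^{\otimes(j+2)}\kappa_j\dd n$. The square
of this tensor is the quadratic form of the kernel $(n\cdot n')^{j+2}$ applied
to $\kappa_j$. The nonzero eigenvalues of this kernel are
$\int_0^1\rho^{j+2}P_l\dd\rho$ for $l\le j+2$, $l\equiv j$ mod $2$. They
decrease with $l$, and the largest is $c_j$. The Hermite expansion of
$\nabla\varphi$ now gives
$4\Var\le\sum_j\frac{4c_j}{j+1}\int\kappa_j^2\dd n/j!$. The coefficient
$\frac{4c_j}{j+1}$ is $\frac43$ for $j=0$ and at most $\frac25$ otherwise.
\end{proof}

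\section{Decay of the odd part}

In this section $f$ is a solution and $t\ge T$, with $T$ as in Lemma
\ref{apriori}.

\subsection{The centre-of-mass frame}

Let $s=u/2$, so that $|s|^2\le0.17$. We split into even and odd parts,
\[
f(t,\cdot+s)=m+h_0,\qquad\M_s=\bM+N,
\]
and set $h=h_0+N$ and $G=\frac12(m+\bM)$. The function $h$ is odd and has zero
momentum, so Section 3 applies to it. Here $e_h=0$, and $\varphi$, $\varphi^n$,
$H_n$ are odd. The functions $m$, $\bM$, $G$ are even probability densities,
with
\begin{equation}\label{second}
\int m|w|^2=E-3|s|^2\le3.43-3|s|^2,\qquad\int G|w|^2\le3.215-|s|^2 .
\end{equation}

The odd part of \eqref{BE} in the moving frame is
\[
\partial_th_0=\tQ_\alpha(h_0,m)+\Q_1(h_0,\bM)+\Q_1(m,N)+\dot s\cdot\nabla m .
\]
Also $\partial_tN=\dot s\cdot\nabla\bM$, and $\tQ_1(N,\bM)=0$ because
$\Q_1(\M_s,\M_s)=0$. With \eqref{sym} we obtain
\begin{equation}\label{heq}
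\partial_th=\tQ_\alpha(h,m)+\Q_1(h,\bM)+\dot u\cdot\nabla G+R_1+R_2,
\end{equation}
where
\[
R_1=\tfrac12\tQ_1(m,N)-\tQ_\alpha(m,N),\qquad R_2=N\Sigma_G-G\Sigma_N .
\]
Write $\bb[g]=\int g\nabla\varphi$. Testing \eqref{heq} against $v$ and using
\eqref{mom} gives
\begin{equation}\label{ueq}
\dot u=8\bb[\bM]-Ku,\qquad
Ku=-\langle R_2,v\rangle=2\int G(w)\nabla W(w+s)\dd w,
\end{equation}
with the symmetric matrix $K=\int_0^1\!\int G(w)D^2W(w+\rho s)\dd w\dd\rho$.

\begin{lemme}\label{fric}
Let $A=\frac23(1+\sqrt2)\omega_0=1.2841\ldots$ and $K'=K-AI$. There is
$\theta\in[0,1.22]$ such that $u\cdot K'u=\theta|u|^2$ and
$|K'u|\le\frac2{\sqrt3}\theta|u|$.
\end{lemme}

\begin{proof}
The eigenvalues of $D^2W$ are $k$ and $k+rk'$. By concavity in $r^2$, we have
$0\le rk'\le2(k-k(0))$. So $D^2W-k(0)I$ has its spectrum in an interval
$[z,3z]$ with $z\ge0$. The same holds for $D^2(W*\M)-\sqrt2k(0)I$, since
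$W*\M=2^{3/2}W(\cdot/\sqrt2)$. This property is preserved by averaging, so
$K'$ has it. Kantorovich's inequality gives the bound on $|K'u|$. Finally
$D^2W\le\sqrt{3+r^2}\,I$, so $K\le2.5\,I$ by \eqref{second}.
\end{proof}

\subsection{Estimates of the coupling terms}

Put
\begin{gather*}
S=\cS[\omega],\qquad S_1=\cS[\,|x|\,],\qquad\tp=\varphi-\bb[\M]\cdot v,\\
d_1=\bb[\bM]-\bb[\M],\qquad d_2=\bb[m]-\bb[\M].
\end{gather*}

\begin{lemme}\label{dlem}
We have $|d_1|\le0.014\sqrt S$ and $|d_2|\le0.364\sqrt S$.
\end{lemme}

\begin{proof}
Let $e$ be a unit vector. Integration by parts gives
\[
d_1=\iint n\big[\Phi(x)-\tfrac12\Phi(x+s_n)-\tfrac12\Phi(x-s_n)\big]
H_n(x)\dd x\dd n .
\]
The bracket has $L^2$ norm at most $\frac12s_n^2\|\gamma'\|_{L^2}$, and
$\int(e\cdot n)^2s_n^4\dd n\le|s|^4/7$. By \eqref{om},
$|e\cdot d_1|^2\le|s|^4S/(112\sqrt2)$, which is the first bound.

Since $H_n$ is odd,
\[
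d_2=\iint m(w)\,n\int_0^\infty
\big(\mathbf 1_{x<|w\cdot n|}-1+\omega'(x)\big)H_n(x)\dd x\dd w\dd n .
\]
Hence $|e\cdot d_2|^2\le\frac S2\iint m(w)(e\cdot n)^2J(|w\cdot n|)\dd w\dd n$,
where
\[
J(y)=\int_0^y\frac{\omega'^2}\omega+\int_y^\infty\frac{(1-\omega')^2}\omega .
\]
From $\int_0^\infty(1-\omega')^2=(2-\sqrt2)\omega_0$ we get
$J(0)\le2-\sqrt2$. The derivative $J'=(2\omega'-1)/\omega$ changes sign once,
from negative to positive, and $J'(y)\le1/y$. By Jensen's inequality,
\[
J(1)-J(0)\le2\log\frac{\omega(1)}{\omega_0}-\Big(\int_0^1\omega\Big)^{-1}
\le0.76-1.08=-0.32 .
\]
So $J(y)-J(0)$ is nonpositive on $[0,1]$, and at most
$\log y-0.32\le y^2/10$ for $y\ge1$. As
$\int(e\cdot n)^2(w\cdot n)^2\dd n\le|w|^2/5$, we conclude that
$|d_2|^2\le\frac12\big(\frac{2-\sqrt2}3+\frac{0.343}5\big)S\le0.132\,S$.
\end{proof}

\begin{lemme}\label{R1}
We have $|\langle R_1,\varphi\rangle|\le0.312\,|u|\sqrt{S_1}$.
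\end{lemme}

\begin{proof}
By definition,
\[
\langle R_1,\varphi\rangle=-\tfrac12\iint N(v)m(w)|q|\,
(2\mathcal A_\alpha-\mathcal A_1)[\varphi]\dd v\dd w .
\]
Lemma \ref{onecoll} bounds $|(2\mathcal A_\alpha-\mathcal A_1)[\varphi]|$ by
$0.2103|q|\sqrt{S_1}$. Take the first axis along $s$. Then
\[
\int|N|=\omega'(|s|)\le\omega_0|s|,\qquad
\int|N|v_1^2=(1+|s|^2)\omega'(|s|)+2|s|\gamma(|s|)\le\omega_0|s|(2+|s|^2).
\]
Since $m$ is even, \eqref{second} gives
$\iint|N|m|q|^2\le7.43\,\omega_0|s|$. Finally
$\frac14\cdot7.43\,\omega_0\cdot0.2103\le0.312$.
\end{proof}

\begin{lemme}\label{R2}
We have $|\langle R_2,\tp\rangle|\le0.181\,|u|\sqrt S$.
\end{lemme}

\begin{proof}
We write $R_2=N\Sigma_G-\frac12\bM\Sigma_N-\frac12m\Sigma_N$, and denote by
$\|\cdot\|$ the norm of $L^2(\M)$.

\emph{First step: the terms with a Gaussian factor.} The Hermite expansion of
$\tp$ contains only the degrees $3,5,\dots$ We apply Lemma \ref{herm} with zero
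shift. By \eqref{om}, $\int\kappa_1^2\dd n\le S/(4\sqrt2)$ and
$\cS[\gamma]\le S/2$. Thus
\[
\|\tp\|^2\le\tfrac1{30}\int\kappa_1^2\dd n+\tfrac1{140}\cS[\gamma]
\le0.098^2\,S .
\]
With the first axis along $s$, we have $N/\M=-|s|v_1-\varrho(v_1)$, where
$\varrho=\sum_{j=3,5,\dots}|s|^j\mathrm{He}_j/j!$. The probability measure
$2v_1^2\M$ on $\{v_1>0\}$ is more log-concave than $\M$, so its Poincar\'e
constant is at most $1$ \cite{BL}. As $\Sigma_G$ is even and $1$-Lipschitz,
there is a constant $c$ with $\|v_1(\Sigma_G-c)\|\le1$. Next,
\[
\|\varrho\|^2=\sinh|s|^2-|s|^2\le0.167|s|^6,\qquad
\|\varrho'\|^2=|s|^2(\cosh|s|^2-1)\le0.502|s|^6 .
\]
We have $\|v_1\varrho\|^2\le4\|\varrho'\|^2+2\|\varrho\|^2$ and
$\Sigma_G^2\le|v|^2+3.215$, so
$\|\varrho\Sigma_G\|\le1.8|s|^3\le0.31|s|$. Finally
$\Sigma_N(w)=\frac12(\Sigma(w+s)-\Sigma(w-s))$ is bounded by $|s|$, and
$\|\bM/\M\|=(\cosh|s|^2)^{1/2}\le1.02$. Since $\tp$ is orthogonal to $v_1$,
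\[
|\langle N\Sigma_G-\tfrac12\bM\Sigma_N,\tp\rangle|
\le(1+0.31+0.51)\,|s|\,\|\tp\|\le0.179\,|s|\sqrt S .
\]

\emph{Second step: the term $m\Sigma_N$.} For $y\ge0$,
\[
\varphi^n(y)-y\int(\varphi^n)'\gamma
=\int_0^\infty\big[(y-x)_+-y(1-\omega'(x))\big]H_n(x)\dd x .
\]
Since $\int_0^y(y-x)(1-\omega')\dd x\ge\int_0^\infty(y-x)(1-\omega')\dd x
=\omega_0y-\frac12$, the square of the bracket has integral at most
$y^3/3-\sqrt2\omega_0y^2+y$. Averaging in $n$ gives, with $r=|w|$,
\[
|\tp(w)|^2\le p(r)S,\qquad
p(r)=\frac{r^3}{24\omega_0}-\frac{r^2}{3\sqrt2}+\frac r{4\omega_0} .
\]
The slope of $\Sigma$ as a function of $r^2$ is at most its value
$\omega_0/3$ at $0$. Hence $|\Sigma_N(w)|\le|s|\min(1,0.532r)$. We claim that
\[
\min(1,0.532r)\sqrt{p(r)}\le0.16+0.06r^2 .
\]
For $r\le2.5$ we have $p\le0.131$, so the left side is at most $0.193r$, which
suffices. For $r\ge2.5$,
\[
(0.16+0.06r^2)^2-p(r)\ge r\,(0.0036r^3-0.05223r^2+0.2549r-0.3134),
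\]
and this cubic is increasing and positive at $2.5$. By \eqref{second},
$\frac12|\langle m\Sigma_N,\tp\rangle|\le0.183|s|\sqrt S$. Adding the two steps
and using $|s|=|u|/2$ finishes the proof.
\end{proof}

\subsection{A Lyapunov functional}

\begin{propo}\label{odd}
The functional $\mathcal N=\E(h)+\frac A8|u|^2$ satisfies
$\mathcal N'\le-\mathcal N/40$ for $t\ge T$.
\end{propo}

\begin{proof}
All moments are bounded, so $\mathcal N$ is $C^1$ and
$\frac12\ddt\E(h)=\langle\partial_th,\varphi\rangle$. We use \eqref{heq}, and
integrate \eqref{d1} against $m$ and \eqref{d2} against $\bM$. Since $H_n^2$ is
even,
\begin{multline*}
\tfrac12\mathcal N'\le-\tfrac89\cS[\omega(x+s_n)]+4\int\bM|\nabla\varphi|^2
-\dot u\cdot\bb[G]\\
+\langle R_1,\varphi\rangle+\langle R_2,\tp\rangle-Ku\cdot\bb[\M]
+\tfrac A8u\cdot\dot u .
\end{multline*}
By \eqref{ueq} and the evenness of $\nabla\varphi$, the right side equals
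\begin{multline*}
-\tfrac89\cS[\omega(x+s_n)]+4\Var_{\M_s}(\nabla\varphi)+|d_1-d_2|^2
+\langle R_1,\varphi\rangle+\langle R_2,\tp\rangle\\
+Au\cdot d_1+\tfrac12K'u\cdot(d_1+d_2)
-4\big|\bb[G]-\tfrac A8u\big|^2-\tfrac1{16}(A^2+2A\theta)|u|^2 .
\end{multline*}
As $H_n$ is odd,
$\kappa_0=\frac12\int(\gamma(x+s_n)-\gamma(x-s_n))H_n\dd x$, and therefore
$\int\kappa_0^2\dd n\le|s|^2S/(4\sqrt2)$. By \eqref{om},
$\frac89\omega-\frac25\gamma\ge0.4888\,\omega+0.369|x|$. The last function is
even and convex and $H_n^2$ is even, so the shift by $s_n$ can only increase
its contribution to $\cS$. By Lemma \ref{herm}, the first two terms above are
at most $-(0.4888-0.0281)S-0.369S_1$. Lemmas \ref{fric}--\ref{R2} now give
\begin{multline*}
\tfrac12\mathcal N'\le-0.317S-0.369S_1+0.312|u|\sqrt{S_1}\\
+(0.2+0.22\theta)|u|\sqrt S-\tfrac1{16}(A^2+2A\theta)|u|^2 .
\end{multline*}
By Young's inequality,
\[
\tfrac12\mathcal N'\le-0.017S-\frac{|u|^2}4\Big[\frac{A^2+2A\theta}4
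-\frac{0.312^2}{0.369}-\frac{(0.2+0.22\theta)^2}{0.3}\Big].
\]
The bracket is at least $0.015+0.34\theta-0.17\theta^2$, hence at least
$0.015$ on $[0,1.22]$. We conclude with $S\ge\omega_0\E(h)$.
\end{proof}

\section{Global stability}

We call a quantity \emph{small} if it is bounded by $Ce^{-ct}$ for $t\ge1$.
Here $c>0$ is independent of $\alpha$ and of the solutions involved, and $C$
depends on them only through a bound on the initial energies.

\subsection{From weak to strong convergence}

\begin{lemme}\label{upgrade}
Let $f,g$ be solutions. If $\|f-g\|_{H^{-3}}$ is small, then
$\|f-g\|_{L^1_p}$ is small for each $p$.
\end{lemme}

\begin{proof}
Let $h=f-g$. By Lemma \ref{apriori} and interpolation, it suffices to treat
$p=0$. Truncating and mollifying the test function shows that
\begin{equation}\label{lip}
\sup\big\{|\langle h,\chi\rangle|\ :\ |\chi|+|\nabla\chi|\le\langle v\rangle^2
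\big\}\ \text{ is small.}
\end{equation}
For $\delta\in(0,1)$ let $\eta_\delta=\delta^{-3}\M(\cdot/\delta)$, and put
$\|b\|_*=\sup_n\int\langle x\rangle|b_n(x)|\dd x$.

\emph{First step: the marginals.} Let
$\Lambda_\tau=\exp(-\int_\tau^t(\Sigma_f+\Sigma))$. Then
$\Lambda_\tau\le e^{-(t-\tau)}$,
$|\nabla\Lambda_\tau|\le2(t-\tau)e^{-(t-\tau)}$, and
\[
f(t)=\Lambda_1f(1)+\int_1^t\Lambda_\tau
\big[\Q_\alpha^+(f,f)+\Q_1^+(f,\M)\big](\tau)\dd\tau .
\]
For fixed $v,w$, the image of $|q|\Lambda_\tau(v')\dd\sigma$ under $v'\cdot n$
is supported on an interval. Its density there is $\beta^{-1}$ times the mean
of $\Lambda_\tau$ over a circle of latitude. The total variation of this
density is at most
$4\|\Lambda_\tau\|_\infty+2|q|\|\nabla\Lambda_\tau\|_\infty$. So the marginals
of the integral term are bounded in $BV(\R)$, uniformly in $t$ and $n$. With
the moment bounds this gives
\begin{equation}\label{marg}
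\|f-f*\eta_\delta\|_*\le C(\delta^{1/2}+e^{-t/2}),
\end{equation}
and likewise for $g$. By \eqref{lip}, $\delta\|h*\eta_\delta\|_{L^1_1}$ is
small, uniformly in $\delta$. Taking $\delta=e^{-ct}$ with $c$ small enough, we
find that $\|h\|_*$ is small.

\emph{Second step: the equation for $h$.} We have
\begin{multline*}
\partial_th+(\Sigma_f+\Sigma)h
=\Q_\alpha^+(f,h)+\Q_\alpha^+(h,g-g*\eta_\delta)\\
+\Q_\alpha^+(h,g*\eta_\delta)+\Q_1^+(h,\M)-g\Sigma_h .
\end{multline*}
By \eqref{carl}, $\|\Q_\alpha^+(b',b)\|_{L^1}\le C\|b'\|_{L^1_1}\|b\|_*$.
Together with the first step, this controls the first two terms. The last term
is small by \eqref{lip}.

For $b=g*\eta_\delta$ or $b=\M$, the function $b_n(x)$ and its first
derivatives in $(n,x)$ are $O(\delta^{-2}\langle x\rangle^{-3})$. The kernel
$\Gamma(v,y)$ of $\Q^+_\alpha(\cdot,b)$ in \eqref{carl} thus satisfies
$\int(|\Gamma|+|\nabla_v\Gamma|)\dd y\le C\delta^{-2}\langle v\rangle^2$. By
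duality and \eqref{lip}, the third and fourth terms are bounded in $L^1$ by
$\delta^{-2}$ times a small quantity. Choosing $\delta=e^{-ct}$ again, the
whole right side is small in $L^1$. Since $\Sigma\ge1$, so is $h$.
\end{proof}

\subsection{Global stability result}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $f,g$ be solutions, with even parts $f^e,g^e$ and odd parts $f^o,g^o$
about the origin. In the notation of Section 4, and since
$H^3\subset W^{1,\infty}$,
\[
\|f^o\|_{H^{-3}}\le C\big(\E(h)^{1/2}+|u|\big).
\]
This is small by Proposition \ref{odd}. Now $f(t,-v)$ is also a solution, so by
Lemma \ref{upgrade} $f^o$ is small in $L^1_4$. The same holds for $g^o$.

Next let $h=f^e-g^e$ and $m=\frac12(f^e+g^e)$. Then $h$ has zero mass and
momentum, and
\[
\partial_th=\tQ_\alpha(h,m)+\Q_1(h,\M)
+\Q_\alpha(f^o,f^o)-\Q_\alpha(g^o,g^o).
\]
We integrate \eqref{d1} against $m$ and \eqref{d2} against $\M$. The terms in
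$e_h$ cancel. Since $\varphi$ is even, $\int\M\nabla\varphi=0$. So Lemma
\ref{herm} and \eqref{om} give
$4\int\M|\nabla\varphi|^2\le\frac23\cS[\omega]$. As
$|\varphi|\le C\langle v\rangle^3$,
\[
\tfrac12\ddt\E(h)\le-\tfrac29\omega_0\E(h)
+C\big(\|f^o\|_{L^1_4}^2+\|g^o\|_{L^1_4}^2\big).
\]
Thus $f-g$ is small in $H^{-3}$, and by Lemma \ref{upgrade} in each $L^1_p$.

Applying this to $g=f(\cdot+\tau)$, $0\le\tau\le1$, shows that $f(t)$ converges
in each $L^1_p$. The limit $F_\alpha$ is a steady state. Taking $g=F_\alpha$
gives the estimate, with some $\lambda\in(0,1)$, and hence uniqueness.

(ii) Write $\|h\|_a=\int|h|e^{a|v|}$. For $|w|\le|v|$ we claim that
\begin{equation}\label{expo}
|q|\int\big(e^{a|v'|}+e^{a|w'|}\big)\dd\sigma\le C_ae^{a|v|+3a|w|/5}.
\end{equation}
Indeed $|v'|,|w'|\le|v|+|w|/2$, which is enough if $|w|\ge|v|/10$. Otherwise
the radii of both spheres, and the distances of their centres from the origin,
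are at least $|v|/10$. Then $|v'|^2$ and $|w'|^2$ are uniformly distributed on
intervals of length at least $|v|^2/25$, and the average gains a factor
$C_a/|v|$.

From \eqref{expo} and $\Sigma\ge|v|$ we get
\[
\ddt\|f\|_a\le-\||v|f\|_a+C\|f\|_{3a/5}\|f\|_a .
\]
This is justified for compactly supported data by \eqref{tails} with $p=2$, and
the resulting bounds pass to the limit. A uniform bound on $\|f\|_{3a/5}$
therefore gives one on $\|f\|_a$. Starting from \eqref{tails} with $p=1$,
finitely many steps yield $\sup_t\|f\|_a<\infty$. In particular, taking
$f_0=\M$, we see that $F_\alpha$ has all exponential moments. For
$h=f-F_\alpha$, \eqref{expo} now gives
\begin{equation}\label{last}
\ddt\|h\|_a+\||v|h\|_a\le C\|h\|_a .
\end{equation}
Splitting at $|v|=C+1$, we obtain $\ddt\|h\|_a\le-\|h\|_a+C'\|h\|_{L^1}$, and
(ii) follows from (i).

(iii) Suppose that $\|h\|_a=O(e^{-\mu t})$ with $\mu>0$. By \eqref{last},
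$e^{\mu t/2}\|\langle v\rangle h\|_a$ is integrable on $(0,\infty)$. Since
$\|\Q_\alpha(h,h)\|_a\le C\|\langle v\rangle h\|_a\|h\|_a$, so is
$e^{3\mu t/2}\|\Q_\alpha(h,h)\|_a$. Duhamel's formula for
$\partial_th=\mathscr L_\alpha h+\Q_\alpha(h,h)$ improves the rate $\mu$ to
$\min(\nu_*,3\mu/2)$. Finitely many iterations reach $\nu_*$.
\end{proof}

\appendix

\section{Sign of the Mellin symbols}

\begin{lemme}\label{symbols}
On the line $z=1+i\tau$, for all $l\ge0$ and $\varepsilon\in[0,\frac12]$,
\[
D_l:=\re\big[\overline{\Pi_l}(1-a_l)\big]\ge\tfrac89s_l,\qquad
\widetilde D_l:=\re\big[\overline{\Pi_l}(1-t_l)\big]\ge0 .
\]
\end{lemme}

\begin{proof}
Put $x=\tau^2$, $[j]=x+j^2$ and $L=l(l+1)$. Then
\begin{gather*}
\overline{\Pi_l}=\prod_{j=l-2,\,l,\,l+2}(j+1+i\tau)(j-i\tau),\\
\re\Pi_l=x^3+(3L+5)x^2+(3L^2-3L+4)x+L(L-2)(L-6),\\
a_0=\frac2{z+2},\qquad a_1=\frac2{z+3},\qquad
a_{l+2}=\frac{z+1-l}{z+4+l}\,a_l .
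\end{gather*}
It follows that $s_0=x[1][2]$, $s_1=x[1][3]$ and $s_{l+2}=s_l[l+4]/[l-1]$. In
particular $s_l\le[l-2][l][l+2]$ for $l\ge2$, with equality for $l=2,3$.

\emph{First step: $D_l$.} Direct computation gives
\begin{gather*}
D_0=s_0,\qquad D_1=x[1](x+8),\\
D_2=x(x^2+17x+70),\qquad D_3=x^3+29x^2+328x+660 .
\end{gather*}
For $l=1,2,3$, the quantity $9D_l-8s_l$ equals $x^2[1]$, $x(x^2-7x+118)$ and
$x(x^2-19x+880)+4140$, which are nonnegative. For $l\ge4$,
\begin{multline*}
\re\Pi_l-[l-2][l][l+2]\\
=(3l-3)x^2+(6l^3-3l-12)x+3l(l^2-4)(L-1)\ge9[1][2],
\end{multline*}
while $|\Pi_la_l|=2\sqrt{s_l[1][2]}\le\frac19s_l+9[1][2]$. So
$D_l\ge\frac89s_l$.

\emph{Second step: $\widetilde D_l$ for $l\ge3$.} The angle
\[
|\arg\Pi_l|=\sum_{j=l-2,\,l,\,l+2}\arctan\frac{|\tau|}{x+j(j+1)}<\frac\pi2
\]
decreases with $l$. For $l=3$ and $\tau\ge0$, its tangent is
$\tau(3x^2+87x+444)/\re\Pi_3$. Comparing coefficients,
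\begin{multline*}
\re\Pi_3-\sqrt3\,\tau(3x^2+87x+444)\\
\ge\tau^4(\tau-2.6)^2+34\tau^2(\tau-2.22)^2+(232\tau^2-770\tau+720)>0 .
\end{multline*}
Thus $\re\Pi_l\ge\frac{\sqrt3}2|\Pi_l|$, and it suffices to show
$|t_l|\le\frac{\sqrt3}2$. First,
\[
|a_l|^2=\frac{4s_l[1][2]}{|\Pi_l|^2}\le\frac{4[1]}{[4][6]}\le0.21^2 .
\]
Next, Laplace's integral formula gives
$|P_l(\cos\vartheta)|\le1-\frac12\sin^2\vartheta$ for $l\ge2$. In the integral
defining $b_l$, call $\cos\vartheta$ the argument of $P_l$, and substitute
$\rho^2=1-(1-\varepsilon^2)y$ with $y\in[0,1]$. Then
$\rho\sin^2\vartheta\ge\rho^2\sin^2\vartheta=\beta^2y(1-y)$, so
$|b_l|\le b_0(1)-\beta^2/12$. Therefore
\[
|t_l|\le0.21\beta+\tfrac23+\tfrac29\varepsilon-\tfrac1{12}\beta^2
\le0.862<\tfrac{\sqrt3}2,
\]
the maximum being attained at $\varepsilon=\frac12$.

\emph{Third step: $\widetilde D_l$ for $l\le2$.} Here $b_l$ is an integral of
powers of $\rho$. Put $c=2/(1-\varepsilon^2)$,
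$B=\frac32(1+\varepsilon)^{-2}$ and, for $y=\beta,\varepsilon$,
\[
\mathsf c_y=\cos(\tau\log y),\qquad
\mathsf s_y=\tau^{-1}\sin\big(\tau\log(1/y)\big).
\]
Integrating and taking real parts, we find
\begin{align*}
\frac{\widetilde D_0}{x[1][2]}={}&1+2\beta\mathsf s_\beta
-c\varepsilon^3\mathsf s_\varepsilon,\\
\frac{\widetilde D_1}{x[1]}={}&x+10-2\beta\mathsf c_\beta
+2\beta(x+6)\mathsf s_\beta
-\frac{2(1+\varepsilon^3\mathsf c_\varepsilon)}{(1+\varepsilon)^2}
-c\varepsilon^3\Big(x+\frac{12+6\varepsilon}{1+\varepsilon}\Big)
\mathsf s_\varepsilon,\\
\frac{\widetilde D_2}x={}&x^2+(23-4B)x+94-c\big(18-4B(1+11\varepsilon^2)\big)\\
&-2\beta(3x+12)\mathsf c_\beta+2\beta(x+4)^2\mathsf s_\beta\\
&-\varepsilon^3\big(4Bx+c(44B+4B\varepsilon^2-18)\big)\mathsf c_\varepsilon\\
&-c\varepsilon^3\big(x^2+(23+2B-10B\varepsilon^2)x+40+80B-16B\varepsilon^2\big)
\mathsf s_\varepsilon .
\end{align*}
From $-y/4\le\sin y\le y$ for $y\ge0$, we get
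\[
2\beta\mathsf s_\beta\ge-0.174,\qquad
c\varepsilon^2|\mathsf s_\varepsilon|\le0.463,\qquad
c\varepsilon^3|\mathsf s_\varepsilon|\le0.232 .
\]
The first two expressions are thus at least $0.59$ and $0.59x+2$. For the
third we also use
\[
\tfrac23\le B\le\tfrac32,\qquad B\varepsilon\le\tfrac13,\qquad
B(1+11\varepsilon^2)\ge\tfrac{11}8,\qquad
0\le44B+4B\varepsilon^2-18\le33B .
\]
Its four lines are bounded below by
\begin{gather*}
x^2+17x+60.6,\qquad-(0.174x^2+7.4x+26.8),\\
-(0.34x+7.4),\qquad-(0.232x^2+6.1x+21.7).
\end{gather*}
Their sum is at least $0.59x^2+3x+4$.
\end{proof}

\section{An estimate for a single collision}

\begin{lemme}\label{onecoll}
In the setting of Section 3, let $h$ be odd. Then for all $v,w\in\R^3$ and
$\alpha\in(0,1]$,
\[
\big|(2\mathcal A_\alpha-\mathcal A_1)[\varphi](v,w)\big|
\le0.2103\,|v-w|\,\cS[\,|x|\,]^{1/2}.
\]
\end{lemme}

\begin{proof}
\emph{First step: a Hardy inequality.} Let $\chi$ be even, Lipschitz and
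compactly supported on $\R$. Let $V\in\R$ and
$\chi_V(x)=\frac12(\chi(x-V)-\chi(x+V))$. With
$\Si(y)=\int_0^y\frac{\sin t}t\dd t$, we claim that
\begin{equation}\label{hardy}
\int_\R\frac{\chi_V^2}{|x|}\dd x\le\frac{\Si(\pi)}2\,[\chi]^2,\qquad
[\chi]^2:=\frac1{2\pi}\int_\R|\xi|\,|\hat\chi(\xi)|^2\dd\xi .
\end{equation}
We adapt the Schur test proof of Kato's inequality. Since
$\chi_V(x)=\frac1\pi\int_0^\infty\hat\chi(\xi)\sin(\xi V)\sin(\xi x)\dd\xi$,
the left side of \eqref{hardy} equals
\[
\frac1{\pi^2}\int_0^\infty\!\!\int_0^\infty
\hat\chi(\xi)\hat\chi(\eta)\sin(\xi V)\sin(\eta V)
\log\Big|\frac{\xi+\eta}{\xi-\eta}\Big|\dd\xi\dd\eta .
\]
By the arithmetic-geometric mean inequality and symmetry, this is at most
\[
\frac1{\pi^2}\int_0^\infty\xi\,\hat\chi(\xi)^2\int_0^\infty
\frac{\sin^2(\eta V)}\eta\log\Big|\frac{\xi+\eta}{\xi-\eta}\Big|\dd\eta\dd\xi .
\]
The logarithm is $2\int_0^\infty\sin(\xi x)\sin(\eta x)\dd x/x$, and
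$\int_0^\infty\sin(\eta x)\sin^2(\eta V)\dd\eta/\eta
=\frac\pi4\mathbf 1_{0<x<2|V|}$. So the inner integral equals
$\frac\pi2\Si(2\xi|V|)\le\frac\pi2\Si(\pi)$, which proves \eqref{hardy}.

\emph{Second step: reduction to one number.} We have
$(2\mathcal A_\alpha-\mathcal A_1)[\varphi]=\langle\mu,\varphi\rangle$ with
\[
\mu=2\sigma_1+2\sigma_2-2\sigma_0-\delta_v-\delta_w .
\]
Here $\sigma_0,\sigma_1,\sigma_2$ are the uniform probability measures on the
spheres with diameters $[w,v]$, $[v-\beta q,v]$ and $[w,w+\beta q]$. The
measure $\mu$ has zero mass and is symmetric about $(v+w)/2$. Hence
$\mu_n=\chi_n''(\cdot-V_n)$, where $V_n=\frac12(v+w)\cdot n$ and $\chi_n$ is as
in the first step. Thus
$\langle\mu,\varphi\rangle=\iint\chi_n(x-V_n)H_n(x)\dd x\dd n$. As $H_n$ is
odd, \eqref{hardy} gives
\[
|\langle\mu,\varphi\rangle|^2\le\frac{\Si(\pi)}2\,\cS[\,|x|\,]
\int[\chi_n]^2\dd n .
\]
By Fourier transform,
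$[\chi_n]^2=\frac1{2\pi}\iint(x-y)^2\log|x-y|\dd\mu_n\dd\mu_n$. For $|q|=1$,
put $U(p)=\iint|y-y'|^p\dd\mu(y)\dd\mu(y')$. Since $U(2)=0$, averaging in $n$
and scaling give
\[
\int[\chi_n]^2\dd n=\frac{|q|^2}{6\pi}\,U'(2).
\]
As $0.9\Si(\pi)/(12\pi)\le0.2103^2$, it remains to prove $U'(2)\le0.9$. By
continuity we may assume $\varepsilon>0$.

\emph{Final step: the value of $U'(2)$.} The mean of $|y|^p$ over a sphere of
radius $\rho$ whose centre is at distance $d$ from the origin is
$\frac{(d+\rho)^{p+2}-|d-\rho|^{p+2}}{2(p+2)d\rho}$. Applying this twice,
\begin{multline*}
U(p)=\frac8{(p+2)(p+3)}\Big[
\frac{1-2\varepsilon^{p+3}-\alpha^{p+3}}{\varepsilon\beta^2}
-\frac{4(1-\varepsilon^{p+3}-\beta^{p+3})}{\varepsilon\beta}\Big]\\
-\frac{16(1-\varepsilon^{p+2})}{(p+2)(1-\varepsilon^2)}+\frac{24}{p+2}+2 .
\end{multline*}
Therefore
\[
U'(2)=1.3-0.8\varepsilon^2
+\frac{0.4\alpha^5}{\varepsilon\beta^2}\log\frac1\alpha
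-\frac{1.6\beta^4}\varepsilon\log\frac1\beta
-\Big(\frac4{1-\varepsilon^2}+\frac{0.8\alpha}{\beta^2}\Big)
\varepsilon^4\log\frac1\varepsilon .
\]
We use $\log\frac1\alpha\le2\varepsilon/\alpha$, $\alpha\le\beta^2$,
$\log\frac1\beta\ge\varepsilon+\varepsilon^2/2$ and
$4\log\frac1\varepsilon\ge2.7$. This gives
\[
U'(2)\le Z(\varepsilon):=1.3-0.8\varepsilon^2
-0.8(1-\varepsilon)^4(1+3\varepsilon)-2.7\varepsilon^4 .
\]
The function $(1-\varepsilon)^4(1+3\varepsilon)$ is decreasing, and it is
convex for $\varepsilon\ge\frac15$. Hence $Z\le0.86$ on $[0,\frac14]$, and $Z$
is concave on $[\frac14,\frac12]$. Since $Z(0.4)\le0.875$ and
$|Z'(0.4)|\le0.122$, we get $Z\le0.894$ on that interval.
\end{proof}

\end{document}
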